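\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{notee}[lemma]{Note}}
{\theorembodyfont{\upshape}\newtheorem{exampl}[lemma]{Example}}
\newenvironment{example}{\begin{exampl}}{\hfill$\Box$\end{exampl}}
\newenvironment{note}{\begin{notee}}{\hfill$\Box$\end{notee}}
\newenvironment{proof}{\textbf{Proof}\ }{\hfill$\Box$}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Schrodinger}{Schr\"odinger }
\title{Asymptotic completeness for singular \Schrodinger operators\\
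beyond the short range condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study \Schrodinger operators on $\R^d$ that are defined by a positive function $\phi=\exp(-c\cdot x-\zeta)$ instead of a potential, with no hypothesis on the derivatives of $\zeta$. We prove asymptotic completeness in every dimension when $\zeta=o(|x|^{-1})$, although the perturbation need not then be short range. The theorem also covers potentials $\nabla\cdot Q$ with $Q=o(|x|^{-1})$, and classes of measurable metrics and magnetic potentials. For $d\geq2$ the decay rate is sharp up to a factor $\log\log|x|$. The wave operators exist whenever $\zeta=O(|x|^{-\alpha})$ with $\alpha>1/2$. On the half-line they are then complete, and $1/2$ is sharp. This disproves a conjecture of Davies, whose exponent $1$ turns out to be the critical one in all higher dimensions.
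\end{abstract}

\section{Introduction}

Completeness of the wave operators is usually proved under one of two hypotheses. Either the perturbation is short range, meaning that it is dominated by an integrable function of $|x|$, or it decays more slowly and its derivatives are controlled; see \cite{agm,DG,enss,RS3}. To treat potentials that oscillate rapidly or are only distributions, Davies \cite{dav} took a positive function $\phi$ as the basic object and studied
\[
H_\phi f=-\phi^{-1}\nabla\cdot\left(\phi^2\nabla(\phi^{-1}f)\right).
\]
On the half-line, with $\phi=\rme^{-cx-\zeta}$, he proved that the wave operators exist and are complete if $|\zeta|$ has a decreasing integrable majorant. This applies when $|\zeta(x)|\leq k(1+x)^{-\alpha}$ with $\alpha>1$, and he conjectured that no smaller $\alpha$ is admissible unless one restricts $\zeta'$; see \cite[Theorem~21, Corollary~22, Note~24]{dav}. The operator in several dimensions is written down in \cite[Note~13]{dav}.

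In this paper we find the critical rate of decay in every dimension. We call the wave operators complete if their ranges equal the absolutely continuous subspace, and asymptotically complete if in addition there is no singular continuous spectrum. Let $\phi=\rme^{-c\cdot x-\zeta}$, where $c\in\R^d$ and $\zeta$ is bounded and measurable, and compare $H_\phi$ with $-\Delta+|c|^2$.
\begin{itemize}
\item If $\zeta=o(|x|^{-1})$ then the wave operators exist and are asymptotically complete, for every $d$. This is our main result; see Theorem~\ref{main} and Corollary~\ref{maincor}.
\item If $d\geq2$ there is a $\zeta=O(|x|^{-1}\log\log|x|)$ for which the wave operators exist but are not complete; see Theorem~\ref{incomplete}.
\item If $\zeta=O(|x|^{-\alpha})$ with $\alpha>1/2$ then the wave operators exist, for every $d$; see Theorem~\ref{exist}.
\item On the half-line the conclusion of \cite[Corollary~22]{dav} is valid if and only if $\alpha>1/2$; see Theorem~\ref{halfline}.
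\end{itemize}
The conjecture is therefore false in one dimension, while for $d\geq2$ completeness holds for all $\alpha>1$ and can fail for all $\alpha<1$. The value $\alpha=1$ lies in the narrow gap between the first two results, and we leave it open when $d\geq2$.

Theorem~\ref{main} has consequences for ordinary potentials. It applies to every bounded $V=o(|x|^{-1})$ whose Fourier transform vanishes near the origin, and more generally to $\nabla\cdot Q$ with $Q=o(|x|^{-1})$. The rate $o(|x|^{-1})$ is that of Kato's theorem \cite{kato} on the absence of positive eigenvalues, and we know of no earlier completeness theorem in several dimensions that reaches it for such a class. The classical results for $\nabla\cdot Q$ require $Q$ to be short range \cite{comb,CG}. Slower decay has been handled for radial or explicitly given oscillations \cite{BAD,JM,white}. The $L^p$ theory of \cite{IS} needs $p\leq(d+1)/2$. Loss and Thaller \cite{LT} treated long range magnetic potentials in the transversal gauge, under decay assumptions on the field.

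More is known about existence. Denisov \cite{den1} showed in three dimensions that $-\Delta+\nabla\cdot Q$ has absolutely continuous spectrum filling $[0,\infty)$ if $Q$ and $\nabla\cdot Q$ are $O(|x|^{-\alpha})$ with $\alpha>1/2$. In \cite{den2} he constructed wave operators for a wave equation with oscillating coefficients. Some structural hypothesis is needed in such results \cite{BY}. In one dimension the closest works are those of Christ and Kiselev \cite{CK} on potentials in $L^p$ with $p<2$, of Denisov and Mohamed \cite{DM} on potentials $a'+q$ with $q\in L^1$ and $a$ in a logarithmically weighted $L^2$ space, and of Bessonov and Denisov \cite{BD} on Dirac systems and strings. Theorem~\ref{exist} is a counterpart of these results for the \Schrodinger evolution with measurable coefficients in any dimension. That existence need not imply completeness in several dimensions was discovered by Yafaev \cite{yaf}. Theorem~\ref{incomplete} follows his idea of trapping the transverse motion, with Bragg reflection in place of a potential well.

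Our proofs use the wave equation. The perturbations that we allow do not alter its speed of propagation in the radial direction. As a result the energy flux through outgoing light cones is non-negative, however rough the coefficients are, and the perturbation is a null form in the sense of \cite{kla}. Outside a cone these two facts yield a bilinear estimate with the scale invariant weight $|x|^{-1}$. This estimate replaces the integrability condition in the method of Enss \cite{enss}, which we use in the form given in \cite{davenss,perry}, with outgoing states taken from \cite{LP}. The use of the energy outside a light cone, and the weight in (\ref{ghost}), are borrowed from the theory of nonlinear waves; see \cite{DKM} and \cite{ali} respectively.

Section~\ref{sectP} describes the class of operators and Section~\ref{sectE} contains the estimates. Completeness and existence are proved in Sections~\ref{sectC} and~\ref{sectX}. The last two sections treat the counterexample and the half-line.

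\section{Preliminaries}\label{sectP}

We put $r=|x|$, $\omega=x/r$ and $\la s\ra=(1+s^2)^{1/2}$. Inner products are linear in the second argument and the dot product is bilinear. Let $\rho$ and $V$ be real functions on $\R^d$, let $A$ be a real symmetric matrix-valued function, and let $Q$ take values in $\C^d$. All of these are bounded and measurable, and $\rho$ and $A$ have a positive lower bound. The following conditions are assumed to hold almost everywhere, throughout the paper.
\begin{description}
\item[H1.] $\omega\cdot A\omega=\rho$, and $b=\omega\cdot Q$ is real.
\item[H2.] $|A-I|+|\rho-1|+|Q|\leq\nu(r)$ and $|V|\leq\mu(r)$, where $\nu$ and $\mu$ are bounded and decreasing, and $\nu^2\leq\mu\in L^1(0,\infty)$.
\end{description}
Put $D=\nabla+Q$. We define $H$ to be the self-adjoint operator in $\cH=L^2(\R^d,\rho\,\rmd x)$ associated with the closed form
\[
\cE(u,v)=\int\left(\overline{Du}\cdot ADv+\rho V\overline uv\right)\rmd x,\qquad u,v\in W^{1,2}(\R^d).
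\]
We compare it with $H_0=-\Delta$ in $L^2(\R^d)$. The two Hilbert spaces are the same vector space with equivalent norms, and we write $\la\cdot,\cdot\ra_\rho$ for the inner product of $\cH$. The wave operators are the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}\rme^{itH}\rme^{-itH_0}.
\]
If they exist they are isometries into $\cH$, because $(\rho-1)\rme^{-itH_0}f\to0$, and they intertwine $H_0$ and $H$. Complex conjugation replaces $Q$ by $\overline Q$ and reverses time, so it is enough to treat $W_+$.

For bounded real $\zeta$ and $\phi=\rme^{-c\cdot x-\zeta}$, we define $H_\phi$ in $L^2(\R^d)$ by the form $\int\phi^2|\nabla(f/\phi)|^2\,\rmd x$, whose domain consists of those $f$ for which $\rme^\zeta f\in W^{1,2}$.

\begin{lemma}\label{reduce}
The unitary map $f\mapsto u=\rme^\zeta f$ transforms $H_\phi-|c|^2$ into the operator $H$ with
\[
\rho=\rme^{-2\zeta},\qquad A=\rho I,\qquad Q=(1-\rho^{-1})c,\qquad V=-|Q|^2.
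\]
\end{lemma}

\begin{proof}
One has $\phi^2|\nabla(f/\phi)|^2=\rho|\nabla u+cu|^2$ and $\int c\cdot\nabla|u|^2\,\rmd x=0$. The form of $H_\phi-|c|^2$ is therefore
$\int(\rho|\nabla u|^2+(\rho-1)c\cdot\nabla|u|^2)\,\rmd x=\cE(u,u)$.
\end{proof}

Condition H1 is automatic here, and H2 holds if $|\zeta|$ has a decreasing square integrable majorant. Since $(\rme^\zeta-1)\rme^{-itH_0}f\to0$, the wave operators for the pair $H_\phi$, $H_0+|c|^2$ are $\rme^{-\zeta}W_\pm$.

\begin{example}\label{exs}
Subject to H2, the class also contains the following operators.
\begin{itemize}
\item $-\Delta-\nabla\cdot Q+V_0$, where $Q$ is real. Take $\rho=1$, $A=I$ and $V=V_0-|Q|^2$.
\item $-\Delta+U$, where $U=o(r^{-1})$ is bounded and $\widehat U$ vanishes near $0$. Indeed $U=\nabla\cdot(K*U)$ for a real integrable kernel $K$ that decays rapidly at infinity, and $K*U=o(r^{-1})$.
\item $(-i\nabla-a)^2$, where $a$ is in the transversal gauge $x\cdot a=0$. Take $Q=-ia$.
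\item The Laplace--Beltrami operator of a metric $g$ with $\omega\cdot g^{-1}\omega=1$, a condition that always holds in geodesic normal coordinates. Take $\rho=\sqrt{\det g}$ and $A=\rho g^{-1}$.
\end{itemize}
\end{example}

We put $\Lam=\max(H,0)^{1/2}$ and $\Lam_0=H_0^{1/2}$, and write $S\equiv S'$ if $S-S'$ is compact.

\begin{lemma}\label{compact}
The essential spectrum of $H$ is $[0,\infty)$. If $\chi\in C_c(0,\infty)$ then $\chi(\Lam)\equiv\chi(\Lam_0)$, and $\chi(\Lam)q\equiv0$ for every bounded function $q$ that tends to $0$ at infinity.
\end{lemma}

\begin{proof}
Let $z\notin\R$, $v=(H_0-z)^{-1}f$ and $w=(H-z)^{-1}f-v$. If $\cE_0$ is the form of $H_0$ then
\[
\cE(\varphi,w)-z\la\varphi,w\ra_\rho=\la\varphi,(\rho-1)(f+zv)\ra-(\cE-\cE_0)(\varphi,v)
\]
for all $\varphi\in W^{1,2}$. Multiplication by a function such as $q$ is compact from $W^{1,2}$ to $L^2$ and from $L^2$ to $W^{-1,2}$. Since $v\in W^{2,2}$, the right hand side is an element of $W^{-1,2}$ that depends compactly on $f$. Hence $(H-z)^{-1}\equiv(H_0-z)^{-1}$. The lemma follows from Weyl's theorem, the Stone--Weierstrass theorem and the compactness of $\chi(\Lam_0)q$.
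\end{proof}

\section{Energy estimates}\label{sectE}

We call $u$ a wave for $H$ if $u=w_t$, where $w\in C^\infty(\R;W^{1,2})$ solves $w_{tt}=-Hw$ and
\[
N(u)=\sup_t\sum_{j=0}^2\|\partial_t^jw(t)\|_{W^{1,2}}<\infty.
\]
Waves for $H_0$ will be denoted by $v$. We put
\[
[u]=|u|+|u_t|+|\nabla u|,\qquad X=Du+\omega u_t,\qquad Y=\nabla v+\omega v_t.
\]
The next lemma applies to $v$ and $Y$ as the special case $H=H_0$.

\begin{lemma}\label{energy}
Let $\theta=1-(t+1)/r$. Every wave $u$ satisfies
\begin{align}
\int_0^\infty\int_{r>t+1}\left(\theta^{1/2}[u]^2+\theta^{-1/2}|X|^2\right)\frac{\rmd x\,\rmd t}{r}&\leq CN(u)^2,\label{exterior}\\
\int_0^\infty\int\la t-r\ra^{-4}|X|^2\,\rmd x\,\rmd t&\leq CN(u)^2.\label{ghost}
\end{align}
\end{lemma}

\begin{proof}\\
\textbf{Step~1} Put $e=\rho|u_t|^2+\overline{Du}\cdot ADu$. Condition H1 gives
\[
\overline X\cdot AX=e+2\,{\rm Re}\,(\overline{u_t}\,\omega\cdot ADu).
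\]
Let $\Theta(t,r)$ be bounded and Lipschitz. Testing the equation $u_{tt}=-Hu$ against $\Theta u_t$, we obtain
\begin{equation}
\frac{\rmd}{\rmd t}\int\Theta e\,\rmd x=\int\left((\Theta_t+\Theta_r)e-\Theta_r\overline X\cdot AX-2\Theta\rho V\,{\rm Re}(\overline{u_t}u)\right)\rmd x.\label{identity}
\end{equation}
No coefficient has been differentiated. If $\Theta\geq0$, $\Theta_r\geq0$ and $\Theta_t+\Theta_r\leq0$, integration in $t$ yields
\begin{equation}
\int_0^\infty\!\!\int\left(|\Theta_t+\Theta_r|e+\Theta_r|X|^2\right)\rmd x\,\rmd t\leq CN(u)^2\left(\|\Theta\|_\infty+\int_0^\infty\sup_r(\Theta\mu)\,\rmd t\right).\label{general}
\end{equation}
\textbf{Step~2} Take $\Theta=G(\theta)$, where $G(\theta)=(\max(\theta,0)+\delta)^{1/2}-\delta^{1/2}$ and $\delta>0$. Then $0\leq\Theta\leq1$, $\sup_r(\Theta\mu)\leq\mu(t)$ and
\[
\Theta_t+\Theta_r=-\frac{\theta G'(\theta)}r,\qquad\Theta_r=\frac{(1-\theta)G'(\theta)}r.
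\]
Since $|X|^2\leq Ce$, the quantity $\theta e+(1-\theta)|X|^2$ dominates a positive multiple of $\theta e+|X|^2$ for $0<\theta<1$. Letting $\delta\to0$ in (\ref{general}) proves (\ref{exterior}) with $e$ in place of $[u]^2$. The same argument applied to $w$ gives the bound for $|w_t|^2=|u|^2$. Finally $[u]^2\leq C(e+|u|^2)$.\\
\textbf{Step~3} Take $\Theta=\int_{-\infty}^{r-t}\la s\ra^{-4}\,\rmd s$. Then $\Theta_t+\Theta_r=0$ and $\sup_r(\Theta\mu)\leq C(\mu(t/2)+\la t\ra^{-3})$, so (\ref{general}) gives (\ref{ghost}).
\end{proof}

We compare a wave $u$ for $H$ with a wave $v$ for $H_0$ by means of the modified Wronskian
\[
B(t)=\int\left(\rho\,\overline{u_t}\,v-\overline u\,v_t-b\,\overline u\,v\right)\rmd x.
\]

\begin{lemma}\label{null}
One has
\begin{equation}
|B'(t)|\leq C\int\left(\nu|X|[v]+\nu[u]|Y|+\mu[u][v]\right)\rmd x.\label{nullbound}
\end{equation}
\end{lemma}

\begin{proof}
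The two wave equations give
\[
B'=\int\left((\rho-1)\overline{u_t}v_t-E-\rho V\overline uv-b(\overline uv)_t\right)\rmd x,
\]
where
\[
E=\overline{Du}\cdot ADv-\nabla\overline u\cdot\nabla v=\overline{Du}\cdot(A-I)\nabla v+v\,\overline{Du}\cdot AQ+\overline u\,\overline Q\cdot\nabla v.
\]
We substitute $Du=X-\omega u_t$ and $\nabla v=Y-\omega v_t$, and use H1. The three terms of $E$ become, respectively,
\begin{align*}
&(\rho-1)\overline{u_t}v_t+\overline X\cdot(A-I)\nabla v-\overline{u_t}\,\omega\cdot(A-I)Y,\\
&-b\,\overline{u_t}v+v\,\overline X\cdot AQ-\overline{u_t}v\,\omega\cdot(A-I)Q,\\
&-b\,\overline uv_t+\overline u\,\overline Q\cdot Y.
\end{align*}
The first entries of these three lines cancel in $B'$. The others, and the term containing $V$, are bounded by means of H2.
\end{proof}

We next introduce the translation representation of the free waves. Let $S$ be the unit sphere, consisting of two points if $d=1$, and let $\cK=L^2(\R\times S)$. For $F\in\cK$ let $\widehat F(k,\sigma)$ be the unitary Fourier transform of $F(s,\sigma)$ with respect to $s$. Define $Z:\cK\to L^2(\R^d)$ by
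\[
\widehat{ZF}(k\sigma)=k^{-(d-1)/2}\widehat F(k,\sigma),\qquad k>0,\ \sigma\in S.
\]
If $(T_tF)(s,\sigma)=F(s-t,\sigma)$ then
\[
ZZ^*=I,\qquad ZT_t=\rme^{-it\Lam_0}Z,\qquad T_tZ^*=Z^*\rme^{-it\Lam_0}.
\]
The positive contractions $P_\pm=Z1_{\pm s>0}Z^*$ have sum $I$ and are exchanged by complex conjugation.

Fix $\chi\in C_c^\infty(0,\infty)$; constants may depend on it from now on. Let $\kappa$ be the derivative of order $d+1$ of a non-negative, non-zero function in $C_c^\infty(0,\delta)$. If $\delta$ is small enough then
\[
n(k)=|k|^{-(d-1)/2}\int\rme^{-iks}\kappa(s)\,\rmd s
\]
has no zero in $\supp\,\chi$, and we put $\chi_1(k)=\chi(k)/(2ikn(k))$. With $g\in\cH$ and $F\in\cK$ we associate
\begin{equation}
u(t)=\rme^{-it\Lam}\overline{\chi_1}(\Lam)g,\qquad v(t,x)=(2\pi)^{-(d-1)/2}\int_S(\kappa*F)(x\cdot\sigma-t,\sigma)\,\rmd\sigma,\label{uv}
\end{equation}
the convolution being in the variable $s$.

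\begin{lemma}\label{Jlemma}
The functions (\ref{uv}) are waves, with $N(u)\leq C\|g\|$ and $N(v)\leq C\|F\|$. If $F$ vanishes for $s<R$ then $v$ vanishes for $r<t+R$. Moreover
\[
B(t)=\la g,\rme^{it\Lam}JT_tF\ra_\rho,
\]
where $J:\cK\to\cH$ is bounded, $J\equiv\chi(\Lam_0)Z$, and the range of $J$ lies in the spectral subspace of $\Lam$ corresponding to $\supp\,\chi$.
\end{lemma}

\begin{proof}
For $u$ one takes $w=i\Lam^{-1}u$. Separating positive and negative frequencies in $\kappa*F$ gives
\begin{equation}
v(t)=\rme^{-it\Lam_0}n(\Lam_0)ZF+\rme^{it\Lam_0}n(-\Lam_0)Z\widetilde F,\label{split}
\end{equation}
where $\widetilde F(s,\sigma)=F(-s,-\sigma)$. Since $n(k)/k$ is bounded and rapidly decreasing, $v$ is a wave with the stated bound. The assertion about its support is immediate from (\ref{uv}).

Translating $v$ in time corresponds to applying $T_t$ to $F$. The formula for $B$ therefore holds with
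\[
JF=i\Lam\chi_1(\Lam)v(0)-\chi_1(\Lam)\rho^{-1}\left(v_t(0)+bv(0)\right).
\]
By Lemma~\ref{compact} and (\ref{split}), $J$ differs by a compact operator from
\[
F\mapsto\chi_1(\Lam_0)\left(i\Lam_0v(0)-v_t(0)\right)=2i\Lam_0\chi_1(\Lam_0)n(\Lam_0)ZF=\chi(\Lam_0)ZF.
\]
\end{proof}

\section{Asymptotic completeness}\label{sectC}

\begin{theorem}\label{main}
Suppose that H1 and H2 hold and that $r\nu(r)\to0$ as $r\to\infty$. Then the wave operators $W_\pm$ exist and are complete, and $H$ has no singular continuous spectrum. The non-zero eigenvalues of $H$ have finite multiplicity and can accumulate only at $0$ and $+\infty$.
\end{theorem}

\begin{proof}\\
\textbf{Step~1} Let $R\geq1$ and suppose that $F$ vanishes for $s<R$. For $t\geq0$ the integrand in (\ref{nullbound}) is then supported where $r\geq t+R$. On this set
\[
\nu|X|[v]\leq\left(\sup_{r\geq R}r\nu(r)\right)\cdot\frac{\theta^{-1/4}|X|}{r^{1/2}}\cdot\frac{\theta^{1/4}[v]}{r^{1/2}},
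\]
and there is a similar bound for $\nu[u]|Y|$. The Schwarz inequality and (\ref{exterior}), applied to both $u$ and $v$, yield
\[
\int_0^\infty|B'(t)|\,\rmd t\leq\eps(R)\|g\|\,\|F\|,\qquad\eps(R)=C\sup_{r\geq R}r\nu(r)+C\int_R^\infty\mu(r)\,\rmd r.
\]
Since $g$ is arbitrary,
\begin{equation}
\|\rme^{it\Lam}JT_tF-JF\|\leq\eps(R)\|F\|\qquad\mbox{for all }t\geq0.\label{key}
\end{equation}
By hypothesis $\eps(R)\to0$ as $R\to\infty$.\\
\textbf{Step~2} Let the support of $F$ be bounded below in $s$. Applying (\ref{key}) to $T_{t_0}F$ with $t_0$ large shows that $\rme^{it\Lam}JT_tF$ is Cauchy as $t\to+\infty$. Since $T_tF\to0$ weakly, we may replace $J$ by $\chi(\Lam_0)Z$. The vectors $\chi(\Lam_0)ZF$ form a dense set as $\chi$ and $F$ vary, so the strong limit
\[
\Omega_+=\lim_{t\to+\infty}\rme^{it\Lam}\rme^{-it\Lam_0}
\]
exists. It is an isometry intertwining $\Lam_0$ and $\Lam$, and hence also $H_0$ and $H$. Letting $t\to\infty$ in (\ref{key}) gives
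\begin{equation}
\|(\Omega_+-I)\chi(\Lam_0)Z1_{s>R}\|\leq\eps(R)+\|(J-\chi(\Lam_0)Z)1_{s>R}\|,\label{tail}
\end{equation}
and the right hand side tends to $0$ as $R\to\infty$. The limit $\Omega_-$ as $t\to-\infty$ is obtained by complex conjugation.\\
\textbf{Step~3} We claim that the operators
\[
K_\pm=(\Omega_\pm-I)\chi(\Lam_0)P_\pm
\]
are compact. The intertwining property implies that
\[
\rme^{-it\Lam}K_+=(\Omega_+-I)\chi(\Lam_0)Z1_{s>t}T_tZ^*+(\rme^{-it\Lam_0}-\rme^{-it\Lam})\chi(\Lam_0)P_+.
\]
The last term is compact by Lemma~\ref{compact}, and the norm of the other tends to $0$ as $t\to+\infty$ by (\ref{tail}). This proves the claim for $K_+$, and conjugation proves it for $K_-$. Using Lemma~\ref{compact} again we obtain
\begin{equation}
\chi(\Lam)=\Omega_+\chi(\Lam_0)P_++\Omega_-\chi(\Lam_0)P_-+K,\label{enss}
\end{equation}
where $K$ is compact.\\
\textbf{Step~4} Let $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$ and choose $\chi$ so that $\chi(\Lam_0)f=f$. The phase $ks-tk^2$ has no stationary point with $k>0$ when $s<0<t$. Integration by parts shows that $Z^*\rme^{-itH_0}f$ is $O((t+|s|)^{-1})$ for $s<0$, so $P_-\rme^{-itH_0}f\to0$ as $t\to+\infty$. Therefore
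\[
\rme^{-itH}\Omega_+f-\rme^{-itH_0}f=(\Omega_+-I)\rme^{-itH_0}f=K_+\rme^{-itH_0}f+o(1)\to0.
\]
Thus $W_+$ exists and equals $\Omega_+$. Similarly $W_-=\Omega_-$.\\
\textbf{Step~5} The range of $\Omega_+$ reduces $H$ and lies in its absolutely continuous subspace. The negative spectrum of $H$ is discrete. If $\Ran\,\Omega_+$ were not the whole continuous subspace, the latter would therefore contain a unit vector $\psi\perp\Ran\,\Omega_+$ such that $\chi(\Lam)\psi=\psi$ for some real $\chi\in C_c^\infty(0,\infty)$. Put $\psi_t=\rme^{-it\Lam}\psi$. Then $\Omega_+^*\psi_t=0$, and (\ref{enss}) gives
\[
1=\la Z1_{s<0}T_tZ^*\chi(\Lam_0)\Omega_-^*\psi,\psi_t\ra+\la\psi_t,K\psi_t\ra_\rho.
\]
The first term tends to $0$ as $t\to+\infty$. The second does so along a sequence, by the RAGE theorem \cite[Theorem~XI.115]{RS3}. This contradiction proves that $\Ran\,\Omega_+$ equals the continuous subspace, and the same follows for $\Omega_-$.

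Finally suppose that $\psi_j$ is an infinite orthonormal sequence of eigenvectors whose eigenvalues lie in a compact subset of $(0,\infty)$. Choose $\chi$ so that $\chi(\Lam)\psi_j=\psi_j$ for all $j$. Since $\Omega_\pm^*\psi_j=0$, (\ref{enss}) gives $1=\la\psi_j,K\psi_j\ra_\rho\to0$, which is impossible.
\end{proof}

\begin{corollary}\label{maincor}
Let $d\geq1$, $c\in\R^d$ and $\phi=\rme^{-c\cdot x-\zeta}$, where $\zeta$ is real, bounded and measurable, and $|x|\zeta(x)\to0$ as $|x|\to\infty$. Then the wave operators between $H_\phi$ and $-\Delta+|c|^2$ exist and are asymptotically complete.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{reduce} and Theorem~\ref{main}, taking $\nu(r)$ to be a multiple of $\sup_{|x|\geq r}|\zeta(x)|$ and $\mu=\nu^2$.
\end{proof}

The same conclusion holds for the operators in Example~\ref{exs} when $Q$, $U$, $a$ or $g-I$ is $o(r^{-1})$ and $V_0$ is short range.

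\section{Existence of the wave operators}\label{sectX}

\begin{theorem}\label{exist}
Suppose that H1 and H2 hold with $\nu(r)\leq C\la r\ra^{-\alpha}$ and $\mu(r)\leq C\la r\ra^{-2\alpha}$, where $\alpha>1/2$. Then the wave operators $W_\pm$ exist. In particular the wave operators between $H_\phi$ and $-\Delta+|c|^2$ exist if $|\zeta(x)|\leq C\la r\ra^{-\alpha}$.
\end{theorem}

\begin{proof}\\
\textbf{Step~1} We may assume that $\alpha\leq1$. Let $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$, and choose $\chi$ with support in $[k_1,k_2]\subset(0,\infty)$ so that $\chi(\Lam_0)f=f$. We take $F=Z^*f$ in (\ref{uv}), so that $v=\rme^{-it\Lam_0}n(\Lam_0)f$. For $t\geq0$ and every $N$,
\[
[v]\leq C_N\la r\ra^{-(d-1)/2}\la t-r\ra^{-N},\qquad|Y|\leq C_N\la r\ra^{-(d+1)/2}\la t-r\ra^{-N}.
\]
These standard bounds follow by stationary phase on the sphere $|\xi|=k$ and integration by parts in $k$. The stationary point $\xi=-k\omega$ contributes $O(\la t+r\ra^{-N})$. The extra factor $\la r\ra^{-1}$ for $Y$ arises because its amplitude contains $\xi-k\omega$, which vanishes at the other stationary point.

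Since $\la r\ra^{-1}\leq C\la t\ra^{-1}\la t-r\ra$, Lemma~\ref{null} gives
\[
|B'(t)|\leq C\la t\ra^{-\alpha}\|\la t-r\ra^{-2}X(t)\|_2+C\la t\ra^{-2\alpha}\|g\|.
\]
Put $\Phi(t)=\rme^{it\Lam}JZ^*\rme^{-it\Lam_0}f$, so that $B(t)=\la g,\Phi(t)\ra_\rho$. Using (\ref{ghost}) we obtain, for $T\geq1$,
\begin{equation}
\|\Phi'(T)\|\leq CT^{-\alpha},\qquad\int_T^\infty|\la g,\Phi'(t)\ra_\rho|\,\rmd t\leq CT^{1/2-\alpha}\|g\|.\label{Phi}
\end{equation}
In particular $\Phi(t)$ converges in norm to a limit $\Phi(\infty)$. It remains to pass from $\rme^{-it\Lam}$ to $\rme^{-itH}$.\\
\textbf{Step~2} Let $\tau\in C_c^\infty(k_1,3k_2)$ equal $1$ on $[2k_1,2k_2]$, and put
\[
G_t(s)=(4\pi it)^{-1/2}\rme^{is^2/4t}\tau(s/t),\qquad\Gamma_t(k)=\int G_t(s)\rme^{-isk}\,\rmd s.
\]
Completing the square shows that $\rme^{itk^2}\Gamma_t(k)$ is the free \Schrodinger evolution of $\tau$ at time $1/t$, evaluated at $2k$. Hence $\Gamma_t(k)=\rme^{-itk^2}\tau(2k)+O(1/t)$, uniformly for $k\in\R$. By Lemma~\ref{Jlemma},
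\begin{align*}
\int G_t(s)\rme^{-is\Lam}\Phi(s)\,\rmd s&=JZ^*\Gamma_t(\Lam_0)f=\rme^{-itH_0}f+o(1),\\
\int G_t(s)\rme^{-is\Lam}\Phi(k_1t)\,\rmd s&=\Gamma_t(\Lam)\Phi(k_1t)=\rme^{-itH}\Phi(\infty)+o(1),
\end{align*}
as $t\to+\infty$. It suffices to prove that the difference $R_t$ of the two left hand sides tends to $0$.\\
\textbf{Step~3} Let $\vartheta$ be the continuous piecewise linear function that vanishes outside $(0,6k_2t)$, equals $1$ on $[1,3k_2t]$ and is linear on the two remaining intervals. Then $\vartheta(s)=\int\rme^{i\lambda s}\beta(\lambda)\,\rmd\lambda$, where $|\beta(\lambda)|\leq C\min(t,|\lambda|^{-1},\lambda^{-2})$. Thus $\|\beta\|_1\leq C\log t$ for large $t$. For $s\in\supp\,G_t$ the first bound in (\ref{Phi}) gives
\[
\Phi(s)-\Phi(k_1t)=\int_{k_1t}^{3k_2t}\vartheta(s-s')\Phi'(s')\,\rmd s'+O(t^{-\alpha}).
\]
Since $\|G_t\|_1\leq Ct^{1/2}$, we deduce that
\[
R_t=\int\beta(\lambda)\,\Gamma_t(\Lam-\lambda)\left(\int_{k_1t}^{3k_2t}\rme^{-i\lambda s'}\Phi'(s')\,\rmd s'\right)\rmd\lambda+O(t^{1/2-\alpha}).
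\]
The functions $\Gamma_t$ are uniformly bounded. By the second bound in (\ref{Phi}) the inner integral has norm at most $Ct^{1/2-\alpha}$, uniformly in $\lambda$. Therefore $\|R_t\|\leq Ct^{1/2-\alpha}\log t\to0$, and $W_+f=\Phi(\infty)$. The vectors $f$ that we have used are dense.
\end{proof}

\section{Failure of completeness}\label{sectF}

The following lemma will also be used on the half-line.

\begin{lemma}\label{channel}
Let $\psi(t)$, defined for large $t$, be continuously differentiable in $\cH$ and continuous in the graph norm of $H$. Suppose that
\begin{enumerate}
\item[(i)] $\int^\infty\|i\psi'(t)-H\psi(t)\|\,\rmd t<\infty$;
\item[(ii)] there is a non-zero $\sigma\in L^1(\R)$ such that $\la\psi(t),\psi(t+s)\ra\to\int\rme^{-is\lambda}\sigma(\lambda)\,\rmd\lambda$ for every $s$, as $t\to\infty$;
\item[(iii)] $\rme^{itH_0}\psi(t)\to0$ weakly as $t\to\infty$.
\end{enumerate}
If $W_+$ exists then it is not complete.
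\end{lemma}

\begin{proof}
By (i) the limit $g=\lim\rme^{itH}\psi(t)$ exists, and $\rme^{-isH}g=\lim\rme^{itH}\psi(t+s)$. By (ii) the spectral measure of $g$ is $\sigma(\lambda)\,\rmd\lambda$, so $g$ is a non-zero vector in the absolutely continuous subspace. By (iii), $\la W_+f,g\ra_\rho=\lim\la\rme^{-itH_0}f,\psi(t)\ra=0$ for every $f$.
\end{proof}

We now build a conical waveguide whose walls are Bragg mirrors. A wave inside it loses a fraction $\rme^{-\gamma h}$ of its amplitude each time that $t$ doubles, where $h/r$ is the strength of the mirrors and $\gamma>0$. This is the source of the iterated logarithm.

\begin{theorem}\label{incomplete}
Let $d\geq2$ and $c\in\R^d$. There is a real $\zeta\in C^3(\R^d)$ such that
\[
|\zeta(x)|\leq C\,\frac{\log\log|x|}{|x|}
\]
for all large $|x|$, and such that the wave operators between $H_\phi$ and $-\Delta+|c|^2$ exist but are not complete.
\end{theorem}

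\begin{proof}\\
\textbf{Step~1} Write $x=(x',y)$ with $x'=(x_1,x'')\in\R^{d-1}$, choosing the $y$-axis orthogonal to $c$. The variable $x''$ is absent if $d=2$. Put
\[
z=\frac y{x_1},\qquad m(z)={\rm sgn}(z)\max(|z|-\tfrac18,0)^4,\qquad h=L\log\log x_1,\qquad\eta=\frac{h\,m(z)}{x_1},
\]
where $L$ is chosen below. We define $\zeta=\eta\sin2y$ in the cone $x_1\geq100$, $|x''|\leq x_1$, $|z|\leq1/4$. We extend it by using a smooth cutoff that is supported in a slightly larger cone and is homogeneous of degree $0$ for large $|x|$. The wave operators exist by Theorem~\ref{exist}. The operator of Lemma~\ref{reduce} acts on $C_c^2$ by the formula
\[
H=-\Delta+2\nabla\zeta\cdot\nabla+2c\cdot\nabla\zeta.
\]
\textbf{Step~2} For $1\leq p\leq2$ and $|z|\leq1/4$ put
\[
M(z,p)=\int_0^z\frac{m(s)}{\sqrt{1-p^2s^2}}\,\rmd s.
\]
This function is bounded above and below by positive multiples of $\max(|z|-\frac18,0)^5$. Therefore
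\begin{equation}
\|M\rme^{-hM}\|_{L^2(\rmd z)}\leq Ch^{-11/10}.\label{Mbound}
\end{equation}
Let $\tau\in C_c^\infty(-\frac14,\frac14)$ be real and equal $1$ on $[-\frac15,\frac15]$. We fix $L$ so that $LM\geq2$ on the support of $\tau'$, and define
\[
a_\pm=(x_1\mp py)^{-1/2}\tau(z)\rme^{-hM(z,p)}.
\]
With $p$ held fixed, $p\partial_1\pm\partial_y$ annihilates $x_1\mp py$ and sends $z$ to $\pm(1\mp pz)/x_1$. Hence
\begin{equation}
(p\partial_1\pm\partial_y)a_\pm\pm\eta a_\mp=(x_1\mp py)^{-1/2}\left(-ph'M\tau\pm\frac{1\mp pz}{x_1}\tau'\right)\rme^{-hM}.\label{transport}
\end{equation}
\textbf{Step~3} Let $0\neq f\in C_c^\infty(\R^{d-1})$ have support in $\{1<P_1<2,\ |P''|<1\}$. Put $P=x'/2t$, $p=P_1$ and
\[
\psi(t)=t^{-(d-1)/2}\rme^{i|x'|^2/4t-it}f(P)\,w,\qquad w=\sum_\pm a_\pm\left(\rme^{\pm iy}\mp\frac{i\eta}4\rme^{\pm3iy}\right).
\]
For large $t$ this is supported in the cone of Step~1, where $2t<x_1<4t$. Conjugation by $t^{-(d-1)/2}\rme^{i|x'|^2/4t-it}$ transforms $i\partial_t+\Delta$ into
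\[
i(\partial_t+2P\cdot\nabla_{x'})+\Delta+1,
\]
and $\partial_t+2P\cdot\nabla_{x'}$ annihilates $P$. Each factor $\eta$, and each derivative of $f$, $a_\pm$ or $\eta$, contributes a factor $O(h/t)$. Also $c\cdot\nabla\zeta=O(h/t^2)$, because $c$ has no $y$ component. Up to an error of norm $O(h^2/t^2)$, we therefore obtain $(i\partial_t-H)\psi$ from the formula for $\psi$ by replacing $w$ with
\[
2ip\,\partial_1w+w_{yy}+w-4\eta\cos2y\;w_y,
\]
the derivatives being taken at fixed $p$. To the same accuracy the coefficients of $\rme^{\pm3iy}$ in this expression are $\pm2i\eta a_\pm\mp2i\eta a_\pm=0$, and the coefficients of $\rme^{\pm iy}$ are $2i$ times the left hand side of (\ref{transport}). By (\ref{Mbound}) and the choice of $L$,
\[
\|(i\partial_t-H)\psi(t)\|\leq C\left(\frac{(\log\log t)^2}{t^2}+\frac1{t\log t\,(\log\log t)^{11/10}}+\frac1{t(\log t)^2}\right).
\]
This is integrable, so condition (i) of Lemma~\ref{channel} holds.\\
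\textbf{Step~4} For fixed $s$ one has $\|\psi(t+s)-\rme^{-is(|P|^2+1)}\psi(t)\|\to0$. Moreover $\tau\rme^{-hM}$ converges boundedly to the characteristic function of $[-\frac18,\frac18]$, and the cross terms in $\int|w|^2\,\rmd y$ are $O(h/t)$ after an integration by parts. Therefore
\[
\la\psi(t),\psi(t+s)\ra\to2^{d-1}\int|f(P)|^2\rme^{-is(|P|^2+1)}\left(\int_{-1/8}^{1/8}\frac{2\,\rmd z}{1-p^2z^2}\right)\rmd P,
\]
which proves (ii). Finally $\|(\partial_y^2+1)\psi(t)\|=O(h/t)$. Since $\partial_y^2+1$ commutes with $H_0$ and maps Schwartz space onto a dense subspace of $L^2$, (iii) holds. Thus $W_+$ is not complete, and by conjugation neither is $W_-$.
\end{proof}

\begin{note}
The potential in this example is the $C^1$ function $\Delta\phi/\phi-|c|^2=O(r^{-1}\log\log r)$. The failure of completeness is therefore not caused by local singularities. We do not know whether the wave operators are always complete when $d\geq2$ and $\zeta=O(r^{-1})$.
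\end{note}

\section{The half-line}\label{sectH}

We return to the setting of \cite[Section~6]{dav}. Let $\phi=\rme^{-cx-\zeta}$ on $[0,\infty)$, where $c>0$ and $\zeta\in W^{1,2}_{\rm loc}[0,\infty)\cap L^\infty$. Let $H_\phi$ be associated with the form $\int_0^\infty\phi^2|(f/\phi)'|^2\,\rmd x$, defined for $\rme^\zeta f\in W_0^{1,2}(0,\infty)$. Every $f$ in its domain satisfies the conditions ${\cal D}1$ to ${\cal D}5$ of \cite{dav}, the last because $f$ is bounded. So $H_\phi$ is a restriction of the self-adjoint operator of \cite[Theorem~14]{dav}, and the two coincide. In this section $H_0=-\rmd^2/\rmd x^2$ with the Dirichlet boundary condition.

\begin{theorem}\label{halfline}
If $|\zeta(x)|\leq k(1+x)^{-\alpha}$ with $\alpha>1/2$, then the wave operators between $H_\phi$ and $H_0+c^2$ exist and are complete. If $\zeta$ is smooth and equals $x^{-1/2}\sin x$ for $x\geq1$, then they do not exist.
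\end{theorem}

\begin{proof}\\
\textbf{Step~1} Lemma~\ref{reduce} remains valid on the half-line because $u(0)=0$. Extend $\rho$ and $V$ to even functions and $Q$ to an odd function on $\R$. Then $H_\phi-c^2$ is unitarily equivalent to the restriction of $H$ to the odd functions, and Theorem~\ref{exist} gives the existence of the wave operators when $\alpha>1/2$.

Whenever $\zeta\to0$ at infinity and one of the wave operators exists, it is complete. Indeed $H_\phi$ is equivalent to the Sturm--Liouville operator $-\phi^{-2}(\phi^2u')'$, which is regular at $0$ and therefore has simple spectrum; see \cite[Chapter~9]{tes}. Its essential spectrum is $[c^2,\infty)$, by the proof of Lemma~\ref{compact}. The restriction of $H_\phi$ to the range of the wave operator already has Lebesgue spectrum on the whole of this interval, so that range is the absolutely continuous subspace.\\
\textbf{Step~2} For the second function $\zeta$ we have $H_\phi-c^2=H_0+U$, where
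\[
U=2c\zeta'+(\zeta')^2-\zeta''=x^{-1/2}U_1+x^{-1}\cos^2x+O(x^{-3/2}),\qquad U_1=2c\cos x+\sin x.
\]
For $2<p<3$ we seek $2\pi$-periodic functions $w_j(\cdot,p)$ of mean zero, and a real number $\gamma(p)$, such that
\[
w_1''+2ipw_1'=U_1,\qquad w_2''+2ipw_2'=U_1w_1+\cos^2x+2p\gamma.
\]
The first equation is solved by Fourier series, and the mean of $U_1w_1$ is $(2c^2+\frac12)/(4p^2-1)$. The second is therefore solvable if
\[
\gamma(p)=-\frac{p^2+c^2}{p(4p^2-1)}.
\]
Both solutions depend smoothly on $p$. Let $0\neq f\in C_c^\infty(2,3)$ and put
\[
\psi(t)=t^{-1/2}\rme^{ix^2/4t}f(p)\,t^{i\gamma(p)}\left(1+x^{-1/2}w_1+x^{-1}w_2\right),\qquad p=\frac x{2t}.
\]
We calculate as in Step~3 of the proof of Theorem~\ref{incomplete}, using $1/t=2p/x$. The terms of order $x^{-1/2}$ and $x^{-1}$ cancel, and
\[
\|(i\partial_t-H_0-U)\psi(t)\|=O(t^{-3/2}\log t).
\]
Moreover $\la\psi(t),\psi(t+s)\ra\to2\int|f(p)|^2\rme^{-isp^2}\,\rmd p$. For any $f_0\in L^2(0,\infty)$ there is an $f_1\in L^2(0,\infty)$ such that $\rme^{-itH_0}f_0=t^{-1/2}\rme^{ix^2/4t}f_1(x/2t)+o(1)$ in norm. Hence
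\[
\la\rme^{-itH_0}f_0,\psi(t)\ra=2\int\overline{f_1(p)}f(p)\,t^{i\gamma(p)}\,\rmd p+o(1).
\]
This tends to $0$ by the Riemann--Lebesgue lemma, since $\gamma$ is analytic and not constant. By Lemma~\ref{channel}, $W_+$ cannot be complete, so by Step~1 it does not exist. The same holds for $W_-$ by conjugation.
\end{proof}

\end{document}
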